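\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mt}[1]{\mathsf{S}{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Flow equivalence and Nielsen realization for subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the mapping class group of an infinite irreducible shift of finite type cannot be realized by homeomorphisms of the mapping torus. This answers a question of Boyle and Chuysurichay. Realization fails for every nontrivial normal subgroup, and already for a finite extension of $\Z^2$ generated by three involutions. On the other hand, for any infinite transitive subshift, every finite group of mapping classes comes from automorphisms of a flow equivalent subshift, and every virtually free group of mapping classes can be realized. We also show that the action up to isotopy of $\Out(F_n)$ on the geodesic flow of the free group $F_n$ can be realized for $n=2$, and that for $n\geq 3$ it cannot be realized on any subgroup of finite index.
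\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we take up the Nielsen realization problem for subshifts. The self-equivalences of the suspension flow of a subshift $X$ form a group $\F(X)$, and their isotopy classes form the mapping class group $\M(X)$. The problem is to decide which subgroups of $\M(X)$ lift to $\F(X)$.

The group $\M(X)$ was introduced for shifts of finite type (SFTs) by Boyle \cite{boyle}, and has been studied in \cite{bc,salo,sy}. It is to flow equivalence what the automorphism group is to conjugacy. Boyle, Carlsen and Eilers \cite{bce} characterized the isotopically trivial flow equivalences, and showed that every mapping class contains a flow code. Flow codes compose only up to isotopy. Boyle and Chuysurichay asked whether, for an irreducible SFT, some better choice of representatives forms a group; that is, whether $\F(X)\to\M(X)$ splits \cite[Question 2.1]{bc}.

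For closed surfaces of large genus the corresponding questions are classical. Finite groups can be realized (Kerckhoff \cite{kerckhoff}). The whole mapping class group cannot be realized by diffeomorphisms (Morita \cite{morita}) or by homeomorphisms (Markovi\'c \cite{markovic}). See \cite{mt} for a survey. We prove the analogues of Kerckhoff's and Markovi\'c's theorems for subshifts.

Section \ref{sec:isotopy} contains the background on isotopy. In Section \ref{sec:finite} we prove the positive results, which hold for every infinite transitive subshift. A finite group of mapping classes has a realization, unique up to conjugacy, and this realization preserves a cross section (Theorem \ref{thm:finite}). It follows that all virtually free groups can be realized (Theorem \ref{thm:tree}). In particular, any group generated by two involutions can be realized.

Can a group generated by three involutions always be realized? The answer is no, for every infinite irreducible sofic shift and every SFT of positive entropy. In Section \ref{sec:group} we embed the plane crystallographic group $\Z^2\rtimes\{\pm1\}$ in $\M(X)$, and in Section \ref{sec:failure} we show that it has no realization (Theorem \ref{thm:main}). This settles the question of Boyle and Chuysurichay. A variation gives a torsion-free example. In Section \ref{sec:normal} we find a copy of the same group inside every subgroup of finite index and, for an irreducible SFT, inside every nontrivial normal subgroup (Theorem \ref{thm:normal}).

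Section \ref{sec:free} concerns the SFT of reduced words in a free group, whose suspension is the geodesic flow of the group. For a closed hyperbolic surface, a construction of Cheeger and Gromov \cite{gromov3} makes the mapping class group act on the unit tangent bundle by equivalences of the geodesic flow. We show that the analogue for $\Out(F_n)$ is true for $n=2$ and false, even virtually, for $n\geq3$ (Theorem \ref{thm:out}).

Several of the tools are adapted from elsewhere. The constructions use the marker method for automorphisms of the shift \cite{blr}, and marker constructions which change lengths appear in \cite{bc,salo}. The way we reverse signs when a block runs out of room is in the spirit of the conveyor belts of Kim and Roush \cite{kr}. Torsion is used to obstruct realization on surfaces in \cite{cs}. The commutator argument of Section \ref{sec:normal} is modelled on simplicity proofs such as \cite{epstein}. The obstruction in Section \ref{sec:free} is a form of the Milnor--Wood inequality \cite{wood}, which was applied to realization problems for surfaces in \cite{bcs}.

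\subsection*{Notation}
The language of $X$ is $\mathcal L(X)$. For a set $W$ of words, $W^+$ is the set of concatenations of one or more words of $W$. The class of $f\in\F(X)$ in $\M(X)$ is $[f]$. For standard symbolic dynamics we refer to \cite{lm}.

\section{Isotopy and realization}\label{sec:isotopy}

We first record the description of isotopy on which the later arguments rest.

The mapping torus $Y=\mt X$ is the quotient of $X\times\R$ by $(x,t+1)\sim(\sigma x,t)$. It carries the suspension flow $\gamma(y,t)=\gamma_t(y)$. We call an orbit a \emph{circle} if it is periodic, and a \emph{line} otherwise. A \emph{flow map} is a continuous map which sends each orbit onto an orbit by an orientation preserving local homeomorphism. The bijective flow maps $Y\to Y$ form the group $\F(X)$. Those isotopic to the identity within $\F(X)$ form the normal subgroup $\F_0(X)$, and $\M(X)=\F(X)/\F_0(X)$.

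\begin{definition}
A \emph{realization} of a homomorphism $\phi:\Gamma\to\M(X)$ is a homomorphism $\rho:\Gamma\to\F(X)$ such that $[\rho(g)]=\phi(g)$ for all $g$. A subgroup of $\M(X)$ is \emph{realizable} if its inclusion has a realization.
\end{definition}

Let $u:Y\to\R/\Z$ be the map $[x,t]\mapsto t$. Because $X$ is totally disconnected, a path in $Y$ is determined by its initial point and its image under $u$. For a flow map $f$, lift the function $(y,t)\mapsto u(f\gamma_ty)-u(fy)$ to $\R$, starting from $0$ at $t=0$. This gives the unique continuous function $\tau_f$ with $\tau_f(y,0)=0$ and
\[
f(\gamma(y,t))=\gamma(f(y),\tau_f(y,t)).
\]
It is strictly increasing in $t$.

The next proposition is the one-dimensional case of \cite[Theorem 3.1]{bce}. We include the short proof.

\begin{proposition}\label{prop:isotopy}
The elements of $\F_0(X)$ are the maps $y\mapsto\gamma(y,\beta(y))$, where $\beta:Y\to\R$ is continuous and $t\mapsto t+\beta(\gamma_ty)$ is strictly increasing for every $y$. The last condition is automatic if the map is a flow map.

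Consequently, $f,g\in\F(X)$ have the same class if and only if there is a continuous $\beta$ with $f(y)=\gamma(g(y),\beta(y))$ for all $y$.
\end{proposition}

\begin{proof}
Let $\beta$ be as stated and let $0\leq s\leq1$. Then $t\mapsto t+s\beta(\gamma_ty)$ is an increasing homeomorphism of $\R$, which commutes with translation by the period if $y$ is periodic. So the maps $y\mapsto\gamma(y,s\beta(y))$ are bijective flow maps, and they form an isotopy.

Conversely, given an isotopy $(k_s)$ starting at the identity, lift $(y,s)\mapsto u(k_sy)-u(y)$ to $\R$ and evaluate at $s=1$. This gives a continuous $\beta$ with $k_1(y)=\gamma(y,\beta(y))$. Any flow map $k$ of this form has $\tau_k(y,t)=t+\beta(\gamma_ty)-\beta(y)$, so the monotonicity condition holds. For the last claim, consider $fg^{-1}$.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $f\in\F(X)$ has finite order and maps a line to itself, then $f$ fixes every point of that line. If the lines are dense in $Y$, then $\F_0(X)$ is torsion-free.
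\end{lemma}

\begin{proof}
An increasing homeomorphism of $\R$ of finite order is the identity, and elements of $\F_0(X)$ map every line to itself.
\end{proof}

\section{Finite and virtually free groups}\label{sec:finite}

Throughout this section $X$ is infinite and has a dense orbit, which is then a line in $Y$. We will realize a finite group by finding a new speed for the flow which the group preserves.

\begin{definition}
A \emph{length cocycle} is a continuous function $\theta:Y\times\R\to\R$, strictly increasing in the second variable, such that
\[
\theta(y,s+t)=\theta(y,s)+\theta(\gamma_sy,t).
\]
We write $\theta\sim\theta'$ if there is a continuous $b:Y\to\R$ with $\theta'(y,t)=\theta(y,t)+b(\gamma_ty)-b(y)$.
\end{definition}

The standard length cocycle is $\theta_0(y,t)=t$. By compactness, each $\theta(y,\cdot)$ is a homeomorphism of $\R$. So $\theta$ defines a reparametrized flow $\gamma^\theta$ by $\gamma^\theta(y,\theta(y,t))=\gamma(y,t)$. For $f\in\F(X)$ put
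\[
(f^*\theta)(y,t)=\theta(f(y),\tau_f(y,t)).
\]
Then $(fg)^*=g^*f^*$, and $f^*$ respects sums and the relation $\sim$. If $f^*\theta=\theta$, then $f$ commutes with the flow $\gamma^\theta$.

\begin{lemma}\label{lem:cocycle}
Let $\theta$ and $\theta'$ be length cocycles.
\begin{enumerate}
\item $\theta\sim\theta'$ if and only if $\theta'=k^*\theta$ for some $k\in\F_0(X)$.
\item The elements of $\F_0(X)$ which fix $\theta$ are the maps $\gamma^\theta_s$, $s\in\R$. These maps are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $b(y)=\theta(y,\beta(y))$ is a bijection of $C(Y,\R)$, and
\[
\theta\big(y,t+\beta(\gamma_ty)\big)=\theta(y,t)+b(\gamma_ty).
\]
So by Proposition \ref{prop:isotopy}, the elements of $\F_0(X)$ are the maps $k(y)=\gamma^\theta(y,b(y))$ for which $\theta(y,t)+b(\gamma_ty)-b(y)$ is strictly increasing in $t$. This expression is $(k^*\theta)(y,t)$, which proves (1). It equals $\theta(y,t)$ exactly when $b$ is constant on orbits, and hence constant. Different constants give different maps because there is a line.
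\end{proof}

\begin{theorem}\label{thm:finite}
Suppose $X$ is an infinite subshift with a dense orbit, and $H$ is a finite subgroup of $\M(X)$. Then the following hold.
\begin{enumerate}
\item $H$ is realizable.
\item Any two realizations of $H$ are conjugate by an element of $\F_0(X)$.
\item Every realization preserves a cross section, on which $H$ acts faithfully by automorphisms of the return map.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a representative $f_h$ for each $h\in H$, and let $\theta=\sum_hf_h^*\theta_0$. By Lemma \ref{lem:cocycle}(1), $(f_{h'}f_h)^*\theta_0\sim f_{h'h}^*\theta_0$. Summing over $h'$ gives $f_h^*\theta\sim\theta$. So $f_h^*\theta=k^*\theta$ for some $k\in\F_0(X)$, and $f_hk^{-1}$ is a representative of $h$ which fixes $\theta$. Therefore the group
\[
E_\theta=\{f\in\F(X):[f]\in H,\ f^*\theta=\theta\}
\]
maps onto $H$. By Lemma \ref{lem:cocycle}(2), the kernel is the flow $\gamma^\theta$, which is a central copy of $\R$. Since $H$ is finite, $H^2(H;\R)=H^1(H;\R)=0$. So $E_\theta\to H$ has exactly one splitting.

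(2) Given realizations $\rho_1$ and $\rho_2$, let $\theta_i=\sum_h\rho_i(h)^*\theta_0$. Then $\rho_i(H)$ fixes $\theta_i$, and $\theta_1\sim\theta_2$. Write $\theta_2=k^*\theta_1$ with $k\in\F_0(X)$. Both $\rho_1$ and $k\rho_2k^{-1}$ are splittings of $E_{\theta_1}\to H$, so they are equal.

(3) Given a realization $\rho$, let $\theta=\sum_h\rho(h)^*\theta_0$ and $U=\sum_hu\circ\rho(h)$. The map $U:Y\to\R/\Z$ is invariant under $\rho(H)$, and $U(\gamma^\theta_sy)=U(y)+s$. Hence $C=U^{-1}(0)$ is an invariant cross section, with return map $\gamma^\theta_1$. The group $\rho(H)$ commutes with $\gamma^\theta$. So it commutes with the return map, and an element which is the identity on $C$ is the identity on $Y$.
\end{proof}

\begin{remark}
By the Parry--Sullivan theorem (\cite{ps}, \cite[Theorem 4.1]{bce}), the return map in (3) is again a subshift, and it is an irreducible SFT if $X$ is. So for an irreducible SFT, every finite subgroup of $\M(X)$ comes from a finite group of automorphisms of a flow equivalent SFT. For elements of infinite order there need not be an invariant cross section \cite[Section 5]{bc}.
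\end{remark}

\begin{theorem}\label{thm:tree}
Suppose $X$ is an infinite subshift with a dense orbit, and $\Gamma$ is the fundamental group of a graph of finite groups. Then every homomorphism $\phi:\Gamma\to\M(X)$ has a realization. In particular, virtually free subgroups and locally finite subgroups of $\M(X)$ are realizable.
\end{theorem}

\begin{proof}
First let $\Gamma$ be finite. Since $\F_0(X)$ is torsion-free, a realization of $\phi$ factors through $\phi(\Gamma)$. So by Theorem \ref{thm:finite}, a realization exists and is unique up to conjugacy by $\F_0(X)$.

In general, fix a maximal subtree of the graph. Then $\Gamma$ is generated by the vertex groups and by one element $s_e$ for each edge $e$, where $s_e=1$ for edges of the subtree. The remaining relations are $s_e\,\iota_e(g)\,s_e^{-1}=\iota'_e(g)$, where $\iota_e$ and $\iota'_e$ are the two inclusions of the edge group.

Work outward from a root of the subtree. At each new vertex, choose a realization of $\phi$ on the vertex group. By uniqueness, we can conjugate it by an element of $\F_0(X)$ so that it agrees on the connecting edge group with the choice already made. This defines $\rho$ on all vertex groups.

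For an edge $e$ outside the subtree, let $f$ represent $\phi(s_e)$. Then $f(\rho\circ\iota_e)f^{-1}$ and $\rho\circ\iota'_e$ realize the same homomorphism on the edge group. So there is $k\in\F_0(X)$ which conjugates the first to the second, and we set $\rho(s_e)=kf$. All the relations now hold.

Virtually free groups and countable locally finite groups are fundamental groups of graphs of finite groups \cite[Chapter IV]{dd}, and $\M(X)$ is countable \cite[Corollary 2.3]{bc}.
\end{proof}

\begin{example}
If $X$ is an infinite primitive substitution subshift, then $\M(X)$ is virtually cyclic \cite[Theorem 1.1]{sy}. So in this case $\F(X)\to\M(X)$ splits.
\end{example}

\section{A crystallographic group of flow codes}\label{sec:group}

In this section and the next two, $X$ is an infinite irreducible sofic shift or an SFT of positive entropy. We construct an embedding into $\M(X)$ of the group
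\[
G=\Z^2\rtimes\{\pm1\}.
\]
An element $g=(v,\eps)$ of $G$ is the map $\xi\mapsto\eps\xi+v$ of $\Z^2$. The elements $(v,-1)$ are involutions, and those with $v=(0,0)$, $(1,0)$, $(0,1)$ generate $G$.

\begin{definition}
A \emph{tile set} for $X$ is a finite set $W$ of words of a common length $\lambda$ such that the following hold.
\begin{enumerate}
\item[(T1)] No nonempty proper prefix of a word of $W$ is a suffix of a word of $W$.
\item[(T2)] $W^+\subset\mathcal L(X)$; and if $w,w'\in W^+$ and $ewe'\in\mathcal L(X)$ for words $e,e'$, then $ew'e'\in\mathcal L(X)$.
\end{enumerate}
\end{definition}

An occurrence of a word of $W$ is a \emph{tile}. By (T1), distinct tiles do not overlap. Suppose that in a point of $X$ we replace disjoint nonempty finite strings of consecutive tiles by other nonempty finite strings of tiles. By (T2), the result is in $X$. By (T1), its only tiles are the ones we kept and the ones we inserted.

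\begin{lemma}\label{lem:tiles}
After a conjugacy, $X$ has tile sets of arbitrarily large cardinality.
\end{lemma}

\begin{proof}
If $X$ is an SFT of positive entropy, present it as an edge shift. Some vertex $o$ has two distinct first-return loops $a$ and $b$.

If $X$ is irreducible sofic, it has an intrinsically synchronizing word \cite[Section 3.3]{lm}. Pass to a higher block presentation in which the symbols are edges of a graph and this word is a vertex $o$. A word of $X$ ending at $o$ can then be followed by any word of $X$ starting at $o$. Since $X$ is irreducible and infinite, $\mathcal L(X)$ contains two distinct first-return loops $a$ and $b$ at $o$.

In either case, for $j\geq1$ and $M\geq3$, let
\begin{equation}\label{eq:W}
W=\big\{\,a^{2M}\,b\,m\,b\,a^{M}b\ :\ m\in\{ab,ba\}^j\,\big\}.
\end{equation}
This is a set of $2^j$ loops of equal length, and (T2) holds. A word which is both a prefix and a suffix of such loops begins and ends at $o$, so it is enough to check (T1) for words in the letters $a$ and $b$. A nonempty proper suffix ends in $b$ and does not contain $a^{2M}$. A prefix which ends in $b$ does contain $a^{2M}$.
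\end{proof}

Fix a tile set, and name six of its words
\[
J,\quad Z,\quad L_{+},\quad L_{-},\quad R_{+},\quad R_{-}.
\]
The last four are the \emph{marks}, and we identify their subscripts with $\pm1$. A \emph{block} of $x\in X$ is a maximal string of consecutive tiles of one of the forms
\[
L_pZ^nR_q,\qquad L_pZ^n,\qquad Z^nR_q\qquad(n\geq0).
\]
In the last two forms we allow $n=\infty$. Distinct blocks are disjoint, and every mark lies in one block.

Put $q=0$ in the second form and $p=0$ in the third. We give a finite block the coordinates $\mu=(p,q)$ and $\ell=n+\frac12$. In this way the possible finite blocks are identified with the pairs
\[
(\mu,\ell)\in\big(\{-1,0,1\}^2\setminus\{(0,0)\}\big)\times\big(\Z+\tfrac12\big)
\]
modulo $(\mu,\ell)\sim(-\mu,-\ell)$. For $g=(v,\eps)$ define
\begin{equation}\label{eq:action}
g\cdot(\mu,\ell)=\big(\eps\mu,\ \ell+\eps\langle\mu,v\rangle\big).
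\end{equation}
If $g'=(v',\eps')$, then $g'g=(v'+\eps'v,\eps'\eps)$ and
\begin{equation}\label{eq:cocycle}
\eps\langle\mu,v\rangle+\eps'\langle\eps\mu,v'\rangle=\eps'\eps\langle\mu,v'+\eps'v\rangle.
\end{equation}
So \eqref{eq:action} is an action of $G$. It commutes with the change of sign, so it is an action on finite blocks. It preserves each of the three forms. On an infinite block, $g$ multiplies the sign of the mark by $\eps$.

We now carry out this action by a local rule. Given $g=(v,\eps)$, let $k=|v_1|+|v_2|$. Cut $x\in X$ into pieces, and replace the pieces, as follows.
\begin{enumerate}
\item A block $B$ with $n<2k$ is one piece, and is replaced by $g\cdot B$.
\item In any other block, whichever of $L_pZ^k$ and $Z^kR_q$ are present are pieces. They are replaced by
\[
L_{\eps p}Z^{k+\eps pv_1}\quad\text{and}\quad Z^{k+\eps qv_2}R_{\eps q}.
\]
\item Every remaining symbol is a piece, and is not changed.
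\end{enumerate}
The cutting and the replacements are determined by windows of bounded size, and the replacements are nonempty. The total effect is to replace every block $B$ by $g\cdot B$, and the blocks of the new sequence are exactly the $g\cdot B$. Mapping the orbit segment of each piece linearly onto that of its replacement, we obtain a flow map $F_g:Y\to Y$. It is a word flow code in the sense of \cite[Definition 5.2]{bce}. For the identity element, $F_g$ is the identity map.

\begin{proposition}\label{prop:group}
Each $F_g$ is in $\F(X)$, and $g\mapsto[F_g]$ is a homomorphism $G\to\M(X)$.
\end{proposition}

\begin{proof}
Fix $g,g'\in G$ and $x\in X$. Both $F_{g'}F_g$ and $F_{g'g}$ replace each block $B$ of $x$ by $g'g\cdot B$, and change nothing else. So we may regard them as two increasing maps from a copy of $\R$ labelled by $x$ to a copy of $\R$ labelled by the new sequence, which match blocks with blocks in the same way. Their difference is a function $\beta$ on $Y$ with
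\[
F_{g'}F_g(y)=\gamma\big(F_{g'g}(y),\beta(y)\big).
\]

We claim that $\beta$ is continuous. It vanishes outside the blocks. Consider a tile $Z$ in a block, far from the marks, and suppose it is the $i$th $Z$ from the left end of the block. Then $F_g$ translates it onto the $(i+\eps pv_1)$th $Z$ of the new block. By \eqref{eq:cocycle}, applied with $\mu=(p,0)$, the two maps agree on this tile. If the block has no left end, we count from the right. Thus $\beta$ vanishes except within a bounded distance of a mark. There it is a continuous piecewise linear function of the position, determined by a window of bounded size. This proves the claim.

Taking $g'=g^{-1}$, Proposition \ref{prop:isotopy} shows that $F_{g^{-1}}F_g\in\F_0(X)$. The same holds for $F_gF_{g^{-1}}$, so $F_g$ is bijective. The same proposition now gives $[F_{g'}][F_g]=[F_{g'g}]$.
\end{proof}

\begin{remark}\label{rem:copies}
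Suppose we carry out the construction with several disjoint sextuples from one tile set. The maps built from one sextuple carry the blocks of the other sextuples along unchanged. So maps built from different sextuples commute.
\end{remark}

\section{Failure of realization}\label{sec:failure}

Let $Y_6\subset Y$ be the union of the orbits of the bi-infinite concatenations of the six named tiles. The next theorem applies in particular to $\phi(g)=[F_g]$. The extra generality is for Section \ref{sec:normal}.

\begin{theorem}\label{thm:main}
Suppose $\phi:G\to\M(X)$ is a homomorphism such that each $\phi(g)$ has a representative which agrees with $F_g$ on $Y_6$. Then $\phi$ is injective and has no realization.

Consequently, if $X$ is an infinite irreducible sofic shift or an SFT of positive entropy, then $\F(X)\to\M(X)$ does not split.
\end{theorem}

\begin{proof}
A nontrivial $g$ changes some long block $B$ of the form $L_+Z^n$ or $Z^nR_+$. So $F_g$ moves the orbit of $J^\infty BJ^\infty$, and $\phi$ is injective.

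Suppose $\rho$ is a realization. Then $\rho(g)$ permutes the orbits in $Y_6$ as $F_g$ does. Let $t\in G$ be the translation by $(1,-1)$. By Proposition \ref{prop:isotopy}, there is a continuous function $\beta$ such that
\[
\rho(t)(y)=\gamma\big(F_t(y),\beta(y)\big),\qquad y\in Y_6.
\]
Let $y_\infty$ be the point at the beginning of a tile on the circle of $Z^\infty$. We will compute $\beta(y_\infty)$ in two ways.

\emph{First computation.} Let $\Lambda_n$ be the line of $J^\infty Z^{2n}J^\infty$, and let $y_n\in\Lambda_n$ be the point at the beginning of the $n$th $Z$. There are no marks, so every $F_g$ is the identity on $\Lambda_n$. Hence $\rho(G)$ preserves $\Lambda_n$. Since $G$ is generated by involutions, Lemma \ref{lem:torsion} shows that $\rho(G)$ fixes $\Lambda_n$ pointwise. As $\Lambda_n$ is a line, $\beta(y_n)=0$. Since $y_n\to y_\infty$, we get
\[
\beta(y_\infty)=0.
\]

\emph{Second computation.} Let $\Lambda'_n$ be the line of $J^\infty L_+Z^{2n}R_+J^\infty$, and let $y'_n\in\Lambda'_n$ be the point at the beginning of the $n$th $Z$. The only block has coordinates $\mu=(1,1)$ and $\ell=2n+\frac12$. By \eqref{eq:action}, the involution $(v,-1)$ sends it to $(-\mu,\ell-v_1-v_2)$. This is the same block when $v_1+v_2=2\ell=4n+1$. So the involutions
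\[
s_n=\big((4n+1,0),-1\big),\qquad s'_n=\big((4n,1),-1\big)
\]
both preserve $\Lambda'_n$, and by Lemma \ref{lem:torsion}, $\rho(s_n)$ and $\rho(s'_n)$ fix $\Lambda'_n$ pointwise. But $s_ns'_n=t$, so $\rho(t)(y'_n)=y'_n$.

On the other hand, $F_t$ inserts one $Z$ at the left end of the block and deletes one at the right end. For $n\geq3$ it carries the $n$th $Z$ to the $(n+1)$st, so $F_t(y'_n)=\gamma(y'_n,\lambda)$. As $\Lambda'_n$ is a line, $\beta(y'_n)=-\lambda$. Since $y'_n\to y_\infty$, we get
\[
\beta(y_\infty)=-\lambda.
\]
This contradiction shows that there is no realization.
\end{proof}

For an irreducible sofic shift, then, $\F(X)\to\M(X)$ splits only when $X$ is a single orbit. By Theorem \ref{thm:tree}, the example cannot be replaced by a virtually cyclic group, or by a group generated by two involutions. It can be replaced by a torsion-free group.

\begin{example}
Let $P$ be the Hantzsche--Wendt group. This is a torsion-free subgroup of the product of three infinite dihedral groups, with abelianization $(\Z/4)^2$; see \cite{promislow}. Choose a surjection $\chi:P\to\{\pm1\}$, and let
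\[
\Gamma=\big\{\big((v,\eps),h\big)\in G\times P:\eps=\chi(h)\big\}.
\]
This is an extension of $P$ by $\Z^2$, so it is torsion-free and polycyclic. It is a subgroup of $G^4$. Using four disjoint sextuples, Remark \ref{rem:copies} embeds $G^4$ in $\M(X)$. The last three factors act as the identity on $Y_6$.

In the proof of Theorem \ref{thm:main}, involutions were used only to show that $G$ acts trivially on $\Lambda_n$ and that $\langle s_n,s'_n\rangle$ acts trivially on $\Lambda'_n$. The preimages of these two groups in $\Gamma$ contain $(t,1)$. Each is an extension of $P$ by a lattice on which some element acts as $-1$, so each has finite abelianization. A finitely generated amenable group with finite abelianization has no nontrivial orientation preserving action on $\R$ \cite{witte}. So the two computations apply to $(t,1)$, and $\Gamma$ is not realizable. \qed
\end{example}

We do not know whether every subgroup of $\M(X)$ isomorphic to $\Z^2$ is realizable.

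\section{Normal subgroups}\label{sec:normal}

Next we show that the obstruction cannot be avoided by passing to a normal subgroup. If $W$ is a tile set, then $\Sym(W)$ acts on $X$ by automorphisms which permute the tiles. We regard it as a subgroup of $\M(X)$; it embeds because it permutes the circles of the $w^\infty$, $w\in W$, faithfully.

\begin{lemma}\label{lem:alt}
Suppose $W$ is a tile set with $|W|\geq12$, and $N$ is a normal subgroup of $\M(X)$ which contains $\Alt(W)$. Then $N$ contains a copy of $G$ which is not realizable.
\end{lemma}

\begin{proof}
Choose two disjoint sextuples in $W$, and let $F_g$ and $F'_g$ be the corresponding maps. The permutation $\pi$ which exchanges the sextuples is even, and $F'_g=\pi F_g\pi^{-1}$. By Remark \ref{rem:copies}, $\phi(g)=[F_gF'_g]$ defines a homomorphism. For an involution $s\in G$,
\[
\phi(s)=[F_s]\,\pi\,[F_s]^{-1}\pi^{-1}\in N.
\]
Hence $\phi(G)\subset N$. Since $F'_g$ is the identity on $Y_6$, Theorem \ref{thm:main} applies to $\phi$.
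\end{proof}

\begin{theorem}\label{thm:normal}
In each of the following cases, the subgroup $N$ of $\M(X)$ contains a copy of $\Z^2\rtimes\{\pm1\}$ which is not realizable.
\begin{enumerate}
\item $X$ is an infinite irreducible sofic shift or an SFT of positive entropy, and $N$ has finite index.
\item $X$ is an infinite irreducible SFT, and $N$ is a nontrivial normal subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume $N$ is normal. If $W$ is large enough, the simple group $\Alt(W)$ has trivial image in $\M(X)/N$. Now apply Lemma \ref{lem:alt}.

(2) Let $a$ and $b$ be as in Lemma \ref{lem:tiles}, and let $c$ be the circle of $a^\infty$. The group $\M(X)$ acts faithfully and transitively on the set of circles \cite[Corollary 3.3 and Theorem 3.4]{bc}. So there is $[f]\in N$ such that $c'=f^{-1}(c)$ is different from $c$.

Let $W$ be as in \eqref{eq:W}, with $j=4$. We will show that, if $M$ is large, then $f^{-1}\pi f$ and $\pi'$ commute in $\M(X)$ for all $\pi,\pi'\in\Sym(W)$. It then follows that $\Sym(W)$ has abelian image in $\M(X)/N$, so $N$ contains $\Alt(W)$ and Lemma \ref{lem:alt} applies. By faithfulness, it is enough to check the commutation on sequences, up to shift. Below, ``bounded'' means bounded independently of $M$.

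The class $[f]$ and its inverse are represented by flow codes \cite[Theorem 5.1]{bce}. Write $f(x)$ for the sequence obtained from $x$ by the first code. Positions in $x$ and in $f(x)$ correspond, up to a bounded error and with bounded distortion of distances. Each sequence is determined near a given position by a bounded part of the other.

A \emph{window of the first kind} in $x$ is a tile, and its \emph{core} is the subword $bmb$ in \eqref{eq:W}. The map $\pi'$ rewrites each such core, by a rule which depends only on the window.

A \emph{window of the second kind} is the part of $x$ which corresponds to a tile of $f(x)$, enlarged by a bounded amount so that it determines that tile. The map $\pi$ changes $f(x)$ only in the subwords $bmb$, and these have long powers of $a$ on both sides. So $f^{-1}\pi f$ rewrites one subword of bounded length in each window of the second kind, by a rule which depends only on the window, and it changes nothing else. We call this subword the \emph{core} of the window. We choose it large enough that it serves for all $\pi$ and that cores are rewritten to cores.

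A window of either kind consists of its core, a periodic stretch on each side of the core, and end pieces of bounded length. The two stretches have length at least $\delta M$, where $\delta>0$ does not depend on $M$. They follow $c$ in a window of the first kind, and $c'$ in a window of the second kind. Since $c\neq c'$, the words which follow both $c$ and $c'$ have bounded length.

Suppose a core of one kind meets a window of the other kind. One of the two stretches next to this core then overlaps the window in length at least $\delta M-O(1)$. So it overlaps one of the stretches of that window in length at least $\delta M/2-O(1)$. For large $M$ this is impossible.

Thus, in every $x\in X$, the cores of each kind are disjoint from the windows of the other kind. This holds both before and after either rewriting. So neither rewriting creates, destroys or alters a window of the other kind, and the two rewritings commute.
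\end{proof}

\begin{remark}
Case (2) includes the kernel of the Bowen--Franks representation $\M(X_A)\to\Aut(\operatorname{coker}(I-A))$ of \cite{boyle}. This kernel is nontrivial, because the finite subgroups of the target have bounded order, whereas $\M(X_A)$ contains every $\Sym(W)$.
\end{remark}

\section{The geodesic flow of a free group}\label{sec:free}

Our last result concerns a group of mapping classes which arises geometrically. The obstruction here is of a different kind, and it survives passage to subgroups of finite index.

Let $n\geq2$, let $T$ be the Cayley tree of the free group $F_n$, and let $\widetilde Y$ be the space of isometric embeddings $\xi:\R\to T$. The flow $\gamma$ acts on $\widetilde Y$ by translating the parameter. The quotient $Y=F_n\backslash\widetilde Y$ is the mapping torus of the irreducible SFT $X_n$ of bi-infinite reduced words.

An automorphism $\phi$ of $F_n$ induces a homeomorphism of $\partial T$, and so permutes the orbits in $\widetilde Y$. A \emph{$\phi$-map} is a homeomorphism $f$ of $\widetilde Y$ which induces this permutation, preserves the orientation of orbits, and satisfies $f(w\xi)=\phi(w)f(\xi)$ for all $w\in F_n$. The following fact is standard (see \cite[8.3]{gromov}). The averaging in the proof goes back to Fuller \cite{fuller}.

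\begin{lemma}
Every $\phi\in\Aut(F_n)$ has a $\phi$-map. Passing to $Y$ defines a homomorphism $\Out(F_n)\to\M(X_n)$.
\end{lemma}

\begin{proof}
Let $\Phi:T\to T$ be a continuous $\phi$-equivariant map. Let $Q(\xi)$ be the geodesic whose endpoints are the images of those of $\xi$, parametrized so that $Q(\xi)(0)$ is its nearest point to $\Phi(\xi(0))$. Then $Q$ is continuous and $\phi$-equivariant. Define $\tau$ by $Q(\gamma_t\xi)=\gamma(Q(\xi),\tau(\xi,t))$. Since $\Phi$ is a quasi-isometry, there is $S>0$ such that $\tau(\xi,S)>0$ for all $\xi$. Put
\[
f(\xi)=\gamma\Big(Q(\xi),\ \frac1S\int_0^S\tau(\xi,s)\,ds\Big).
\]
Along an orbit, $f$ has derivative $\tau(\gamma_t\xi,S)/S$, which is bounded away from $0$ by compactness of $Y$. So $f$ is a continuous bijection. It covers a homeomorphism of $Y$, and is a $\phi$-map.

Two $\phi$-maps differ by a continuous $F_n$-invariant displacement along orbits. So by Proposition \ref{prop:isotopy}, they define the same class. A composition of a $\phi$-map and a $\phi'$-map is a $\phi\phi'$-map. If $\phi$ is conjugation by $w$, then the deck transformation $w$ is a $\phi$-map.
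\end{proof}

\begin{theorem}\label{thm:out}
The homomorphism $\Out(F_n)\to\M(X_n)$ has a realization if $n=2$. If $n\geq3$, then it has no realization on any subgroup of finite index.
\end{theorem}

\begin{proof}
The group $\Out(F_2)\cong\mathrm{GL}_2(\Z)$ is virtually free, so the first claim follows from Theorem \ref{thm:tree}.

Let $n\geq3$, and suppose $\rho$ is a realization on a subgroup of finite index. Let $\Gamma\subset\Aut(F_n)$ be the preimage of this subgroup. For $\phi\in\Gamma$, Proposition \ref{prop:isotopy} shows that $\rho(\phi)$ is covered by a $\phi$-map. This map is unique, because the displacement between two of them would vanish over the lines of $Y$, which are dense. So $\Gamma$ acts on $\widetilde Y$, and inner automorphisms act as deck transformations.

Let $c,x_1,\dots,x_{n-1}$ be the standard basis of $F_n$. Let $A$ be the group of automorphisms which fix $c$, and let $z\in A$ be conjugation by $c$. Then $z$ is central in $A$. The subgroup $B=A\cap\Gamma$ contains $z$ and has finite index $d$ in $A$. It acts on the orbit in $\widetilde Y$ given by the axis of $c$. This orbit is a copy of $\R$, on which $z$ is the unit translation.

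Inducing from $B$ to $A$, we obtain an action of $A$ on $\{1,\dots,d\}\times\R$ of the form
\[
g(i,s)=\big(g(i),g_i(s)\big).
\]
Here $z(i,s)=(i,s+1)$, and each $g_i$ is an increasing homeomorphism commuting with the unit translation. Therefore $|g_i(s)-s-g_i(0)|<1$. The function $\psi(g)=\sum_ig_i(0)$ then satisfies
\[
|\psi(gh)-\psi(g)-\psi(h)|\leq d,\qquad\psi(z^k)=dk.
\]
It follows that $|\psi|\leq5d$ on commutators, and that $|\psi|\leq6dr$ on products of $r$ commutators.

On the other hand, we claim that every power of $z$ is a product of $2(n-1)$ commutators in $A$. Define $\lambda_i,\lambda'_i,\nu_{ij}\in A$ by
\[
\lambda_i:x_i\mapsto cx_i,\qquad\lambda'_i:x_i\mapsto x_ic^{-1},\qquad\nu_{ij}:x_i\mapsto x_jx_i\quad(j\neq i),
\]
the other basis elements being fixed. Since $n\geq3$, for each $i$ there is some $j\neq i$, and then
\[
\lambda_i^k=\nu_{ij}^{-1}\,\lambda_j^k\,\nu_{ij}\,\lambda_j^{-k}.
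\]
The inversion of $x_i$ lies in $A$ and conjugates $\lambda_i$ to $\lambda'_i$. Finally, $z^k=\prod_i\lambda_i^k(\lambda'_i)^k$. This proves the claim.

We conclude that $dk\leq12d(n-1)$ for every $k$, which is a contradiction.
\end{proof}

\end{document}
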